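\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\continuum}{\mathfrak{c}}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
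\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[MAD families of lattice paths]{Maximal almost disjoint families of lattice paths in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cook and Watson asked whether ZFC proves the existence of a maximal almost disjoint (MAD) family consisting of paths in the lattice $\omega^2$. Stepr\={a}ns showed that it does not, and Miller's problem list records the question as open in dimensions $d\geq 3$.

We prove that the answer is positive for every $d\geq3$: in ZFC, both $\omega^d$ and $\Z^d$ carry a MAD family of continuum many paths. On $\Z^d$ the paths can be chosen induced.

We also solve the large scale version of the problem, in which distinct paths have to drift apart and every infinite set has to come infinitely often within a fixed distance of one of them. As an application, we construct in ZFC a separable pseudocompact Moore manifold that is not compact, in every dimension $d\geq3$.
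\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

Every infinite almost disjoint family extends to a MAD family by Zorn's lemma. The situation changes when the members of the family must have a prescribed shape, since a family that is maximal among the sets of this shape need not be maximal among all infinite sets. Miller's list \cite{Miller} contains two consecutive problems of this kind.
\begin{itemize}
\item (van Douwen, \cite[Problem~4.2]{Miller}) Is there, in ZFC, an eventually different family in $\omega^\omega$ that is maximal even with respect to infinite partial functions?
\item (Cook and Watson, \cite[Problem~4.3]{Miller}) Is there, in ZFC, a MAD family consisting of paths in the lattice $\omega\times\omega$?
\end{itemize}
Under the Continuum Hypothesis both families exist. The first problem was solved positively by Raghavan \cite{Raghavan}. The second was solved negatively by Stepr\={a}ns \cite{Steprans}, and Miller reports this answer with the comment ``still open for dimensions $\geq3$''. We know of no later progress in these dimensions. (We quote the planar results from \cite{Miller}, and our proofs do not use them.)

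The difficulty is that an infinite set $X$ may be almost disjoint from all the paths chosen so far, while every path through infinitely many points of $X$ meets one of them infinitely often. We show that a third dimension gives enough room to prevent this.

\smallskip

Our first goal is to solve the problem of Cook and Watson in all the remaining dimensions. In Part~\ref{part:plain} we prove in ZFC that \emph{for every $d\geq 3$ there are MAD families of paths on $\omega^d$ and on $\Z^d$} (Theorem~\ref{thm:main}). Paths are understood in the usual sense of graph theory, and MAD families are infinite by definition. The proof cuts a pyramid in $\omega^3$ into finite cells, arranged in levels so that any choice of one cell from each level forms a path. This reduces the problem to a version of van Douwen's problem for products of finite sets (Proposition~\ref{prop:vanDouwen}).

Our second goal concerns the large scale version of the problem. Almost disjoint paths may still run side by side. One can instead require that the distance between any two paths tend to infinity, and that every infinite set have an infinite subset within bounded distance of one of the paths. Cells are of no use here, because they touch each other. In Part~\ref{part:coarse} we solve this version in ZFC for every $d\geq3$ as well (Theorem~\ref{thm:tracks} and Corollary~\ref{cor:coarse-paths}). We embed the lattice in its $2$-adic completion and reserve a private region of the completion for each path. The connecting parts of the path accumulate only in this region, and the rest of the region is distributed among other paths after this one has been fixed.

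Our last goal is to give two applications of the second construction (Part~\ref{part:applications}). We show that $\Z^d$ carries a MAD family of \emph{induced} paths (Theorem~\ref{thm:induced}). Then we turn to topology. Mr\'{o}wka's space $\Psi(\cA)$ of a MAD family $\cA$ is the standard example of a separable, locally compact, pseudocompact Moore space that is not compact (\cite{Mrowka}, see also \cite{Hrusak}). We obtain in ZFC a connected $d$-dimensional manifold with these properties, for every $d\geq 3$ (Theorem~\ref{thm:manifold}).


\section{Preliminaries}

We work in ZFC. By $\omega$ we denote the set of non-negative integers and by $\continuum$ the cardinality of the continuum. Functions are identified with their graphs. Throughout the paper $d\geq3$ is an integer, $e_1,\dots,e_d$ is the standard basis of $\Z^d$, $x\cdot y$ is the scalar product, and $\|x\|=\max_i|x_i|$. All distances refer to this norm.

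Two points of $\Z^d$ are \emph{adjacent} if their difference is one of the \emph{unit steps} $\pm e_1,\dots,\pm e_d$. A \emph{path} is the range of a one-to-one sequence $\langle p_n\rangle_{n\in\omega}$ in which $p_n$ and $p_{n+1}$ are adjacent for every $n$. It is \emph{induced} if no other two of its points are adjacent. Finite and two-way infinite paths are defined in the same way, and they will always be named as such.

\begin{definition}
Let $\Gamma\subseteq\Z^d$ and let $\cA$ be an \emph{infinite} family of infinite subsets of $\Gamma$.
\begin{enumerate}
\item $\cA$ is a \emph{MAD family on $\Gamma$} if distinct members of $\cA$ have finite intersection and every infinite $X\subseteq\Gamma$ has infinite intersection with a member of $\cA$.
\item Sets $A,B\subseteq\Z^d$ \emph{diverge} if $A\cap(B+z)$ is finite for every $z\in\Z^d$.
\item $\cA$ is a \emph{coarsely MAD family on $\Gamma$} if distinct members of $\cA$ diverge and no infinite $X\subseteq\Gamma$ diverges from all members of $\cA$.
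\end{enumerate}
\end{definition}

A \emph{bounded neighborhood} of $A$ is a set of the form $\{x:\dist(x,A)\leq r\}$. Two sets diverge if and only if any two of their bounded neighborhoods have bounded intersection.

\begin{remark}
Finite families have to be excluded, since the whole of $\omega^2$ is a path: traverse the sets $\{(x,y):\max(x,y)=n\}$ one after another in alternating directions.

Note also that higher dimensions would give nothing new if we allowed only \emph{increasing} paths in $\omega^d$, i.e.~those with steps $e_1,\dots,e_d$. An increasing path that meets the face $\omega^2\times\{0\}^{d-2}$ infinitely often is contained in it, and finitely many increasing paths leave infinitely many points of this face uncovered. Thus a MAD family of increasing paths on $\omega^d$ yields one on $\omega^2$.
\end{remark}


\part{Almost disjoint paths}
\label{part:plain}


\section{Van Douwen families in products of finite sets}

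Raghavan's construction in $\omega^\omega$ \cite{Raghavan} completes partial functions to total ones with the aid of eventually different families of size $\continuum$. We borrow this idea. He obtains these families by a recursion of length $\mathrm{non}(\mathcal{M})$ which uses Bartoszy\'{n}ski's characterization of this cardinal. We need the result in a given product of finite sets, so we use a single family and shift its members as in Hilbert's hotel.

\begin{proposition}
\label{prop:vanDouwen}
Let $I\subseteq\omega$ be infinite and let $A_n$, for $n\in I$, be nonempty countable sets with $|A_n|\to\infty$. There is a family $\cF\subseteq\prod_{n\in I}A_n$ of cardinality $\continuum$ such that
\begin{enumerate}
\item $f\cap f'$ is finite for all distinct $f,f'\in\cF$,
\item for every infinite $D\subseteq I$ and $p\in\prod_{n\in D}A_n$ there is $f\in\cF$ such that $f\cap p$ is infinite.
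\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k_n\to\infty$ and injections $\iota_n:\{0,1\}^{k_n}\to A_n$. The functions $n\mapsto\iota_n(x\restriction k_n)$, for $x\in\{0,1\}^\omega$, form an almost disjoint family $\cG$ of cardinality $\continuum$. By Zorn's lemma, we extend it to a family $\cG\cup\cB$, with $\cB\cap\cG=\emptyset$, which is maximal among almost disjoint families of infinite partial functions as in item (2).

Since $|\cB|\leq\continuum$, we can pick pairwise distinct $g_{q,k}\in\cG$ for $q\in\cB$ and $k\in\omega$. For $q\in\cB$ with $\dom q=D$ we put
\begin{align*}
f_{q,0}&=q\cup\big(g_{q,0}\restriction(I\setminus D)\big),\\
f_{q,k+1}&=\big(g_{q,k}\restriction D\big)\cup\big(g_{q,k+1}\restriction(I\setminus D)\big).
\end{align*}
Let $\cF$ be obtained from $\cG$ by replacing each $g_{q,k}$ with $f_{q,k}$.

The sets $q$, $g_{q,k}\restriction\dom q$, $g_{q,k}\restriction(I\setminus\dom q)$ and the members of $\cG$ that were not replaced have pairwise finite intersections. Each of them is used in exactly one member of $\cF$. This gives item (1) and $|\cF|=\continuum$.

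If $p$ is as in item (2), then by maximality it has infinite intersection with a member of $\cG\cup\cB$. This member is covered by at most two functions from $\cF$, and one of them is as required.
\end{proof}

\begin{remark}
For $I=A_n=\omega$, Proposition~\ref{prop:vanDouwen} is Raghavan's theorem.
\end{remark}


\section{Ladders}

A \emph{ladder} is a congruent copy in $\Z^3$ of a grid $\{0,\dots,m\}\times\{0,1\}$ with $m\geq2$. The copies of the sets $\{a\}\times\{0,1\}$ are its \emph{rungs}. We say that a ladder $L$ \emph{leads to} a ladder $L'$ if $L$ has two rungs all of whose points are adjacent to points of $L'$.

\begin{lemma}
\label{lem:ladders}
\leavevmode
\begin{enumerate}
\item Given a point $v$ of a ladder $L$ and a rung not containing $v$, the ladder $L$ can be traversed by a finite path that starts at $v$, visits exactly the points of $L$ and ends in this rung.
\item If $L_0,L_1,\dots$ are pairwise disjoint ladders and each $L_n$ leads to $L_{n+1}$, then $\bigcup_{n\in\omega}L_n$ is a path.
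\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry, we can assume that $v=(a,0)$ and that the rung is $\{b\}\times\{0,1\}$ with $b>a$. We begin with
$$(a,0),(a-1,0),\dots,(0,0),(0,1),\dots,(a,1).$$
Next we zigzag through the rungs strictly between $a$ and $b$, visiting both points of each, and we enter the rung $b$ at some point $(b,j)$. We finish with
$$(b,j),\dots,(m,j),(m,1-j),\dots,(b,1-j).$$

(2) Start at any point of $L_0$. Suppose that we have just entered $L_n$ at a point $v$. One of the two rungs witnessing that $L_n$ leads to $L_{n+1}$ does not contain $v$. By item (1) we can traverse $L_n$ so as to end in this rung, and then step into $L_{n+1}$.
\end{proof}


\section{MAD families of paths}

We can now answer the question of Cook and Watson.

\begin{theorem}
\label{thm:main}
For every $d\geq3$, each of the lattices $\omega^d$ and $\Z^d$ carries a MAD family of cardinality $\continuum$ that consists of paths.
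\end{theorem}

\begin{proof}
First we reduce the theorem to the case of $\omega^3$. If $\phi:\omega\to\omega^2$ enumerates $\omega^2$ as a path, then applying $\phi$ to the last coordinate gives a bijection $\omega^d\to\omega^{d+1}$ which sends adjacent points to adjacent points. Hence it sends a MAD family of paths to a MAD family of paths. Moreover, $\Z^d$ is a disjoint union of $2^d$ congruent copies of $\omega^d$, and a union of MAD families on these copies is a MAD family on $\Z^d$.

For $x\in\omega$ we write $\bar x=\lfloor x/2\rfloor$. We partition $\omega^3$ into three pyramids:
\begin{align*}
\Pi_0&=\{(x,y,z):\bar z\geq\bar x,\ \bar z\geq\bar y\},\\
\Pi_1&=\{(x,y,z):\bar y\geq\bar x,\ \bar y>\bar z\},\\
\Pi_2&=\{(x,y,z):\bar x>\bar y,\ \bar x>\bar z\}.
\end{align*}
The sections of $\Pi_1$ by the planes $y=2,3,\dots$ form a nondecreasing sequence of rectangles with an even number of points on each side. Such a rectangle has a Hamiltonian cycle, so we can traverse it starting from any of its points and then step into the next section. Thus $\Pi_1$ is a path. The same argument with the planes $x=2,3,\dots$ shows that $\Pi_2$ is a path. It remains to find a MAD family of $\continuum$ many paths on $\Pi_0$.

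For $n\geq1$ and $i\leq n$ consider the following subsets of $\omega^3$:
$$R_{n,i}=\{(x,y,2n):\bar x\leq n,\ \bar y=i\},\qquad
C_{n,i}=\{(x,y,2n+1):\bar x=i,\ \bar y\leq n\}.$$
They are ladders and they partition $\Pi_0\setminus\{0,1\}^3$. Let $i,j\leq n$. The two rungs of $R_{n,i}$ with $\bar x=j$ lie directly below $C_{n,j}$. The two rungs of $C_{n,j}$ with $\bar y=i$ lie directly above $R_{n,i}$ and directly below $R_{n+1,i}$. Therefore
\begin{equation}
\label{eq:leads}
R_{n,i}\text{ leads to }C_{n,j},\quad\text{and}\quad C_{n,j}\text{ leads to both }R_{n,i}\text{ and }R_{n+1,i}.
\end{equation}

For $n\geq 1$ and $i<n$ we define the \emph{cell}
$$K_{n,i}=
\begin{cases}
R_{n,0}\cup C_{n,0}\cup R_{n,n}\cup C_{n,n}&\text{if }i=0,\\
R_{n,i}\cup C_{n,i}&\text{if }0<i<n.
\end{cases}$$
The cells are finite and they also partition $\Pi_0\setminus\{0,1\}^3$. Apply Proposition~\ref{prop:vanDouwen} to the sets $A_n=\{0,\dots,n-1\}$, $n\geq1$, and for each $f$ in the resulting family $\cF$ put
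$$P_f=\bigcup_{n\geq1}K_{n,f(n)}.$$
List the ladders of $K_{1,f(1)},K_{2,f(2)},\dots$ in the order in which they appear in the definition of the cells. Since $f(n+1)\leq n$, each ladder on the list leads to the next one by \eqref{eq:leads}. Hence $P_f$ is a path by Lemma~\ref{lem:ladders}(2).

If $f,f'\in\cF$ are distinct, then $P_f\cap P_{f'}$ is a finite union of cells, so it is finite. If $X\subseteq\Pi_0$ is infinite, then there is an infinite partial function $p$ such that $X\cap K_{n,p(n)}\neq\emptyset$ for all $n\in\dom p$. Taking $f\in\cF$ with $f\cap p$ infinite, we see that $X\cap P_f$ is infinite. Thus $\{P_f:f\in\cF\}$ is a MAD family on $\Pi_0$.
\end{proof}


\part{Divergent paths}
\label{part:coarse}

In this part $\Gamma$ stands for either $\omega^d$ or $\Z^d$. We construct a coarsely MAD family of paths on $\Gamma$. With the applications in mind, we first do it for graphs of Lipschitz functions, which we call tracks.


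\section{Tracks and \texorpdfstring{$2$}{2}-adic stars}

\subsection{Tracks}

Let $S=\{s\in\Z^d:\|s\|\leq2\}$.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A \emph{track} with \emph{direction} $e\in\{\pm e_1,\dots,\pm e_d\}$ is a sequence $T:\omega\to\Z^d$ such that $e\cdot T(0)\geq0$ and every \emph{step} $s=T(n+1)-T(n)$ satisfies $s\in S$ and $e\cdot s=1$. We also write $T$ for the range of this sequence.
\item Such a track is \emph{piecewise monotone} if the sequence of its steps can be cut into consecutive finite blocks $U_0,V_0,U_1,V_1,\dots$ so that the steps in each $U_m$ lie in one closed orthant, each $V_m$ is nonempty and consists only of steps equal to $e$, and the lengths of the blocks $V_m$ tend to infinity.
\item If $\Gamma=\omega^d$, a track is \emph{admissible} when it is contained in $\omega^d$. If $\Gamma=\Z^d$, a track is \emph{admissible} when it is piecewise monotone.
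\end{enumerate}
\end{definition}

Every track $T$ with direction $e$ determines a path $\widehat T\supseteq T$. Namely, we replace each step $s$ with the step $e$ followed by a shortest sequence of unit steps whose sum is $s-e$. No point is repeated, since each step $e$ enters a new hyperplane orthogonal to $e$. The coordinates of each inserted point lie between those of two consecutive points of $T$. Hence $\widehat T$ lies within distance $2$ of $T$, and $T\subseteq\Gamma$ implies $\widehat T\subseteq\Gamma$.

\subsection{Stars}

By $\Z_2$ we denote the ring of $2$-adic integers. The group $\Z_2^d$ is compact, metrizable and torsion-free, and its clopen subgroups $2^k\Z_2^d$ form a base at $0$. Every nonempty open subset of $\Z_2^d$ contains infinitely many points of $\omega^d$. In this part, \emph{convergence} of a sequence of lattice points always means convergence in $\Z_2^d$, whereas $\dist$ still refers to the norm $\|\cdot\|$.

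The \emph{star} with center $c\in\Z_2^d$ is the compact set
$$\St(c)=\{c+\lambda s:\lambda\in\Z_2,\ s\in S\}.$$
The next lemma is the reason for the assumption $d\geq3$.

\begin{lemma}
\label{lem:stars}
There is a set $Z\subseteq\Z_2^d$ of cardinality $\continuum$ such that the sets $\St(c)+\Z^d$, for $c\in Z$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Since $d\geq3$, the finitely many subspaces $\Q s+\Q s'$ with $s,s'\in S$ do not cover $\Q^d$. Pick $w\in\Z^d$ outside all of them. For $a,b\in\Z_2$ write $a\sim b$ if $m(a-b)\in\Z$ for some nonzero integer $m$. This is an equivalence relation with countable classes, so it has $\continuum$ many classes. It suffices to show that $a\sim b$ whenever $\St(aw)+\Z^d$ meets $\St(bw)+\Z^d$.

Suppose that $aw+\lambda s+z=bw+\lambda's'+z'$, where $\lambda,\lambda'\in\Z_2$, $s,s'\in S$ and $z,z'\in\Z^d$. By the choice of $w$, there is $\ell\in\Z^d$ with $\ell\cdot s=\ell\cdot s'=0$ and $\ell\cdot w\neq0$. Then $(\ell\cdot w)(a-b)=\ell\cdot(z'-z)\in\Z$.
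\end{proof}

\subsection{Routes and seeds}

\begin{definition}
Let $Y\subseteq\Gamma$ be infinite.
\begin{enumerate}
\item For $c\in\Z_2^d$, a \emph{$c$-route through $Y$} is an admissible track $T\supseteq Y$ with the following property: if a sequence of points $p_j\in T$ converges and $\dist(p_j,Y)\to\infty$, then its limit belongs to $\St(c)$.
\item $Y$ is a \emph{seed} if a one-to-one enumeration of $Y$ converges (its limit is denoted by $\lim Y$) and for \emph{every} $c\in\Z_2^d$ there is a $c$-route through $Y$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:seeds}
Every infinite set $X\subseteq\Gamma$ contains a seed.
\end{lemma}

\begin{proof}
Seeds are preserved by permutations of coordinates and, if $\Gamma=\Z^d$, by changes of signs of coordinates. Hence, after shrinking $X$, we can assume that $X\subseteq\omega^d$ and that $\|x\|=x_1$ for all $x\in X$. Choose a convergent sequence of points $y_n\in X$ whose first coordinates $t_n$ satisfy
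\begin{equation}
\label{eq:growth}
t_{n+1}\geq2t_n+8d\,2^n.
\end{equation}
We claim that $Y=\{y_n:n\in\omega\}$ is a seed. Fix $c\in\Z_2^d$ and put
$$G_k=\Z^d\cap(c+2^k\Z_2^d),\qquad N_k=\St(c)+2^k\Z_2^d.$$
Then $G_k$ is a coset of $2^k\Z^d$, and $\Z^d=G_0\supseteq G_1\supseteq\dots$. The sets $N_k$ are closed and decreasing, and their intersection is $\St(c)$.

By a \emph{$k$-move along $s\in S$} we mean a sequence of $2^k$ steps equal to $s$ that starts at a point of $G_k$. It ends in $G_k$, and all its points lie in $N_k$.

Let $B$ be a basis of the group $\Z^d$ consisting of vectors of norm $1$. The sums of subsets of $B$ represent all cosets of $2\Z^d$. Therefore from any point of $G_k$ we can reach $G_{k+1}$ by at most $d$ consecutive $k$-moves along members of $B$. Doing this for $k=0,\dots,n-1$, we obtain for every $y\in\Z^d$ a finite walk $W(y,B,n)$ from $y$ to a point of $G_n$. It has fewer than $d2^n$ steps, all of them in $B$. For $k\leq n$, its $j$-moves with $j<k$ take fewer than $d2^k$ steps altogether, so
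\begin{equation}
\label{eq:walk}
\text{every point $x$ of $W(y,B,n)$ with $\|x-y\|\geq d2^k$ lies in $N_k$.}
\end{equation}
We will use the bases $B^+=\{e_1,e_1+e_2,\dots,e_1+e_d\}$ and
$$B^-=
\begin{cases}
\{-e_1,-e_1+e_2,\dots,-e_1+e_d\}&\text{if }\Gamma=\omega^d,\\
\{-e_1,-e_1-e_2,\dots,-e_1-e_d\}&\text{if }\Gamma=\Z^d.
\end{cases}$$

Now we join $y_n$ to $y_{n+1}$. Let $p$ and $q$ be the last points of $W(y_n,B^+,n)$ and $W(y_{n+1},B^-,n)$, respectively. Both lie in $G_n$, so we can write $q-p=2^n(m+2,u)$ with $m\in\Z$ and $u\in\Z^{d-1}$. All coordinates of $y_n$ and $y_{n+1}$ lie in $[0,t_{n+1}]$, and both $\|p-y_n\|$ and $\|q-y_{n+1}\|$ are less than $d2^n$. Hence
$$2^nm\geq t_{n+1}-t_n-(2d+2)2^n\quad\text{and}\quad 2^n\|u\|\leq t_{n+1}+2d\,2^n.$$
Together with \eqref{eq:growth} this gives
$$2^n(2m-\|u\|)\geq t_{n+1}-2t_n-(6d+4)2^n>0.$$
Thus $m\geq1$ and $u=u^1+\dots+u^m$ for some $u^1,\dots,u^m\in\Z^{d-1}$ which have norm at most $2$ and lie in one closed orthant. The \emph{$n$-th piece} of our track consists of
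\begin{enumerate}[(a)]
\item the walk $W(y_n,B^+,n)$,
\item an $n$-move along $e_1$,
\item $n$-moves along $(1,u^1),\dots,(1,u^m)$,
\item an $n$-move along $e_1$, which ends at $q$,
\item the walk $W(y_{n+1},B^-,n)$ traversed backwards.
\end{enumerate}
All the steps belong to $S$ and have the first coordinate $1$. Hence the concatenation $T$ of all pieces is a track with direction $e_1$, and $Y\subseteq T$.

We check that $T$ is admissible.

\emph{Case of $\Gamma=\omega^d$.} The first coordinate increases along $T$. The other coordinates of the vectors from $B^+\cup B^-$ are non-negative, so parts (a) and (e) stay in $\omega^d$. In parts (b)--(d) each coordinate changes monotonically from its value at $p$ to its value at $q$, so these parts stay in $\omega^d$ too.

\emph{Case of $\Gamma=\Z^d$.} We take parts (b) and (d) as the blocks $V_j$. The steps of part (c) lie in one closed orthant. So do the steps of part (e) together with those of part (a) of the next piece, since all of them belong to $B^+$.

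Finally, let $p_j\in T$ be a convergent sequence with $\dist(p_j,Y)\to\infty$, and let $k\in\omega$. For almost all $j$, the point $p_j$ belongs to the $n$-th piece for some $n\geq k$ and $\dist(p_j,Y)\geq d2^k$. Then $p_j\in N_k$. Indeed, for parts (a) and (e) this is \eqref{eq:walk}, whereas parts (b)--(d) lie in $N_n\subseteq N_k$. Thus the limit belongs to $\bigcap_kN_k=\St(c)$, and $T$ is a $c$-route through $Y$.
\end{proof}


\section{Coarsely MAD families}

The following theorem is the main result of this part.

\begin{theorem}
\label{thm:tracks}
There is a coarsely MAD family on $\Gamma$ of cardinality $\continuum$ that consists of admissible tracks.
\end{theorem}

\begin{proof}
We index the construction by the tree $\continuum^{<\omega}$ of finite sequences of ordinals below $\continuum$. For a nonempty sequence $\tau$, let $\tau^-$ be $\tau$ without its last term. Using Lemma~\ref{lem:stars}, choose pairwise distinct $c_\tau\in Z$ for all nonempty $\tau$ and put
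$$E_\tau=\St(c_\tau)+\Z^d\quad\text{for }\tau\neq\emptyset,\qquad E_\emptyset=\Z_2^d\setminus\bigcup_{\tau\neq\emptyset}E_\tau.$$
These sets partition $\Z_2^d$, and each of them is invariant under translations by $\Z^d$.

By recursion on the length of $\tau$ we define sets $T_\tau$, each of which is empty or an admissible track. Let $T_\emptyset=\emptyset$. Suppose that $T_\tau$ has been defined. By Zorn's lemma there is a maximal family $\cY_\tau$ of pairwise divergent seeds $Y$ such that
$$\lim Y\in E_\tau\quad\text{and}\quad Y\text{ diverges from }T_\tau.$$
Enumerate it without repetitions as $\cY_\tau=\{Y_{\tau^\frown\xi}:\xi<\kappa_\tau\}$, where $0\leq\kappa_\tau\leq\continuum$. For $\xi<\kappa_\tau$ let $T_{\tau^\frown\xi}$ be a $c_{\tau^\frown\xi}$-route through $Y_{\tau^\frown\xi}$, and for the remaining $\xi$ let $T_{\tau^\frown\xi}=\emptyset$. We claim that the family $\cT$ of all nonempty sets $T_\tau$ is as required.

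First, let $X\subseteq\Gamma$ be infinite. By Lemma~\ref{lem:seeds} it contains a seed $Y$. Take $\tau$ with $\lim Y\in E_\tau$. By the maximality of $\cY_\tau$, the set $Y$ fails to diverge either from $T_\tau$ or from some $Y_{\tau^\frown\xi}\subseteq T_{\tau^\frown\xi}$. In both cases $X$ fails to diverge from a member of $\cT$.

Second, we show that $T_\sigma$ and $T_\tau$ diverge whenever $\sigma\neq\tau$. Suppose that this fails. Then there are $z\in\Z^d$ and pairwise distinct points $p_j\in T_\sigma$ such that $q_j=p_j-z\in T_\tau$. We can assume that $\langle p_j\rangle$ converges. Let $\nu$ be such that its limit lies in $E_\nu$. The limit of $\langle q_j\rangle$ then lies in $E_\nu$ as well. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item The sequence $\langle p_j\rangle$ is \emph{near}, i.e.~there is $v\in\Z^d$ with $p_j-v\in Y_\sigma$ for all $j$. Then its limit is $\lim Y_\sigma+v\in E_{\sigma^-}$, so $\nu=\sigma^-$.
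\item The sequence $\langle p_j\rangle$ is \emph{far}, i.e.~$\dist(p_j,Y_\sigma)\to\infty$. Then its limit lies in $\St(c_\sigma)$, so $\nu=\sigma$.
\end{itemize}
Passing to a further subsequence, we obtain the same alternative for $\langle q_j\rangle$ and $\tau$. Up to symmetry there are three cases.

\emph{Case (1). Both sequences are far.} Then $\sigma=\nu=\tau$, a contradiction.

\emph{Case (2). Both sequences are near.} Then $\sigma^-=\nu=\tau^-$, so $Y_\sigma$ and $Y_\tau$ are distinct members of $\cY_\nu$. However, both contain a translate of the infinite set $\{p_j:j\in\omega\}$, so they do not diverge, a contradiction.

\emph{Case (3). The sequence $\langle p_j\rangle$ is near and $\langle q_j\rangle$ is far.} Then $\sigma^-=\nu=\tau$, so $Y_\sigma\in\cY_\tau$, and consequently $Y_\sigma$ diverges from $T_\tau$. Again both sets contain a translate of $\{p_j:j\in\omega\}$, a contradiction.

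Third, we count the tracks. Let $\tau$ have length $1$. Some one-to-one sequence in $\omega^d$ converges to $c_\tau$, so by Lemma~\ref{lem:seeds} there is a seed with the limit in $E_\tau$. Hence $T_\tau=\emptyset$ implies $\cY_\tau\neq\emptyset$, and so at least one of $T_\tau$ and $T_{\tau^\frown0}$ is nonempty. Tracks with distinct indices are distinct, because they diverge. Thus $|\cT|=\continuum$.
\end{proof}

\begin{corollary}
\label{cor:coarse-paths}
For every $d\geq3$, each of the lattices $\omega^d$ and $\Z^d$ carries a coarsely MAD family of cardinality $\continuum$ that consists of paths.
\end{corollary}

\begin{proof}
Replace each track $T$ from Theorem~\ref{thm:tracks} with the path $\widehat T$, which contains $T$ and lies in a bounded neighborhood of $T$.
\end{proof}


\part{Applications}
\label{part:applications}

In this part $\cT$ denotes a coarsely MAD family on $\Z^d$ consisting of $\continuum$ many piecewise monotone tracks, as provided by Theorem~\ref{thm:tracks}.


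\section{Induced paths}

The paths constructed in Theorem~\ref{thm:main} fill whole ladders and so they are not induced. On $\Z^d$ we can avoid this by splitting the neighborhoods of each track into parallel strands.

\begin{lemma}
\label{lem:strands}
For every piecewise monotone track $T$ there is a countable family $\cP_T$ of pairwise disjoint induced paths such that
\begin{enumerate}
\item each member of $\cP_T$ lies in a bounded neighborhood of $T$,
\item each bounded neighborhood of $T$ in $\Z^d$ is covered, up to a finite set, by finitely many members of $\cP_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that the direction of $T$ is $e_1$, and it suffices to obtain both items for $P=\widehat T$ in place of $T$. Write $\Z^d=\Z\times\Z^{d-1}$. Let the block $V_m$ lead from $(\alpha_m,v_m)$ to $(\beta_m,v_m)$, and put
$$\mu_m=\left\lfloor\frac{\alpha_m+\beta_m}{2}\right\rfloor,\qquad
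\delta_m=\mu_m-\alpha_m,\qquad
\Sigma_m=\{x\in\Z^d:\mu_m\leq x_1<\mu_{m+1}\}.$$
The numbers $\mu_m$ are strictly increasing, $\beta_m-\mu_m\geq\delta_m$, and $\delta_m\to\infty$.

Let $J_m$ be the two-way infinite path obtained from the part of $P$ between $(\alpha_m,v_m)$ and $(\beta_{m+1},v_{m+1})$ by prolonging it parallel to $e_1$ at both ends. The sets $J_m$ and $P$ coincide in the region $\alpha_m<x_1<\beta_{m+1}$. Since the steps of $U_{m+1}$ lie in one closed orthant, there is $\varepsilon^m\in\{-1,1\}^d$ with $\varepsilon^m_1=1$ such that $\varepsilon^m\cdot s=1$ for every step $s$ of $J_m$. Thus the function $x\mapsto\varepsilon^m\cdot x$ maps $J_m$ bijectively onto $\Z$. Its values at adjacent points differ by $1$, so $J_m$ is induced. Moreover, the translates of $J_m$ by the integer vectors orthogonal to $\varepsilon^m$ partition $\Z^d$. For $u\in\Z^{d-1}$ let $z_m(u)$ be the unique such vector whose last $d-1$ coordinates are given by $u$. Then $\|z_m(u)\|\leq d\|u\|$, and the sets
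$$Q_{m,u}=(J_m+z_m(u))\cap\Sigma_m\qquad(u\in\Z^{d-1})$$
partition $\Sigma_m$. They are finite induced paths, as the first coordinate is nondecreasing along $J_m$.

Choose $m(u)$ so that $\delta_m>d\|u\|+1$ for all $m\geq m(u)$. For such $m$, the only point of $Q_{m,u}$ with $x_1=\mu_m$ is its first point $(\mu_m,v_m+u)$, and the only point with $x_1=\mu_{m+1}-1$ is its last point $(\mu_{m+1}-1,v_{m+1}+u)$. Consequently,
$$P_u=\bigcup_{m\geq m(u)}Q_{m,u}$$
is an induced path. These paths are pairwise disjoint. Let $\cP_T=\{P_u:u\in\Z^{d-1}\}$.

(1) If $x\in Q_{m,u}$ and $m\geq m(u)$, then $x-z_m(u)$ is a point of $J_m$ whose first coordinate lies strictly between $\alpha_m$ and $\beta_{m+1}$. Hence it belongs to $P$, and $\dist(x,P)\leq d\|u\|$.

(2) Fix $r$. Take $m_0$ such that $\delta_m>r$ for all $m\geq m_0$, and $m_0\geq m(u)$ whenever $\|u\|\leq(d+1)r$. All but finitely many points $x$ with $\dist(x,P)\leq r$ belong to $\Sigma_m$ for some $m\geq m_0$. For such $x$ pick $y\in P$ with $\|x-y\|\leq r$. Since $\delta_m,\delta_{m+1}>r$, we have $y\in J_m$. The point $y'\in J_m$ with $\varepsilon^m\cdot y'=\varepsilon^m\cdot x$ is at most $dr$ steps away from $y$. Therefore $x-y'=z_m(u)$ for some $u$ with $\|u\|\leq(d+1)r$, and $x\in Q_{m,u}\subseteq P_u$.
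\end{proof}

\begin{theorem}
\label{thm:induced}
For every $d\geq3$ there is a MAD family on $\Z^d$ of cardinality $\continuum$ that consists of induced paths.
\end{theorem}

\begin{proof}
Consider $\bigcup_{T\in\cT}\cP_T$. Two paths coming from the same track are disjoint, and two paths coming from different tracks diverge by Lemma~\ref{lem:strands}(1). Every infinite subset of $\Z^d$ has infinitely many points in a bounded neighborhood of some $T\in\cT$, so by Lemma~\ref{lem:strands}(2) it has infinite intersection with a member of $\cP_T$.
\end{proof}

The translates used above may leave $\omega^d$, so the proof does not answer the following question.

\begin{question}
Is there, in ZFC, a MAD family of induced paths on $\omega^3$?
\end{question}


\section{Pseudocompact Moore manifolds}

By a \emph{$d$-manifold} we mean a connected Hausdorff space that is locally homeomorphic to $\R^d$. A space is \emph{pseudocompact} if every continuous real function on it is bounded. A \emph{Moore space} is a regular space with a sequence of open covers $\cU_n$ such that for every point $x$ the sets $\bigcup\{U\in\cU_n:x\in U\}$ form a base at $x$.

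We attach a copy of $\R^{d-1}$ to $\R^d$ at the end of each track and take the double of the resulting manifold with boundary. This is the scheme of the classical Pr\"{u}fer surface (see \cite{Nyikos}). Maximality of the family then gives pseudocompactness, just as it does for $\Psi(\cA)$ in \cite{Mrowka}.

\begin{theorem}
\label{thm:manifold}
For every $d\geq3$ there is a separable pseudocompact Moore $d$-manifold which contains a closed discrete set of cardinality $\continuum$. In particular, it is not compact.
\end{theorem}

\begin{proof}
Extend each $T\in\cT$ by linear interpolation to a $2$-Lipschitz function $T:[0,\infty)\to\R^d$. If $e$ is the direction of $T$, let $H_T=\{u\in\R^d:e\cdot u=0\}$. The map $(u,t)\mapsto T(t)+u$ is a homeomorphism of $H_T\times(0,\infty)$ onto an open half-space, and
\begin{equation}
\label{eq:escape}
\|T(t)+u\|\geq e\cdot(T(t)+u)=e\cdot T(0)+t\geq t.
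\end{equation}
Put
$$D=\R^d\times\{-1,1\},\qquad M=D\cup\bigcup_{T\in\cT}(\{T\}\times H_T),$$
and define injections $h_T:H_T\times\R\to M$ by
$$h_T(u,0)=(T,u),\qquad h_T(u,s)=\big(T(1/|s|)+u,\ \sgn s\big)\quad\text{for }s\neq0.$$
We declare $U\subseteq M$ open if $U\cap D$ and all the sets $h_T^{-1}[U]$ are open. Each $h_T$ maps $H_T\times(\R\setminus\{0\})$ homeomorphically onto an open subset of $D$, and the ranges of distinct maps $h_T$ meet only inside $D$. It follows that $D$, with its usual topology, is a dense open subspace of $M$ and that each $h_T$ is an open embedding. Thus $M$ is separable and locally homeomorphic to $\R^d$. It is connected, since the closures of the two copies of $\R^d$ cover $M$ and intersect. The set $\{(T,0):T\in\cT\}$ is closed and discrete, because it misses $D$ and has exactly one point in the range of each $h_T$.

\emph{$M$ is Hausdorff.} For $n\geq1$, the sets
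$$O_n(T,u)=\{h_T(v,s):v\in H_T,\ \|v-u\|<1/n,\ |s|<1/n\}$$
form a base at $(T,u)$. If $(x,\pm1)\in O_n(T,u)$, then $\|x\|>n$ by \eqref{eq:escape}, and $x$ lies within distance $\|u\|+3$ of a lattice point of the track $T$. The first fact separates $(T,u)$ from every point of $D$. If $T\neq T'$, then the tracks diverge, so the two facts together give $O_n(T,u)\cap O_n(T',u')=\emptyset$ for large $n$. Any other two points lie both in $D$ or both in the range of one $h_T$. Hence $M$ is Hausdorff and, being locally compact, regular.

\emph{$M$ is a Moore space.} Let $\cU_n$ consist of all open balls of radius $1/n$ in the two copies of $\R^d$ and of all sets $O_n(T,u)$. If $n\geq\|x\|$, then the only members of $\cU_n$ containing $(x,\pm1)$ are balls, and their union is contained in the ball of radius $2/n$ around this point. The members of $\cU_{2n}$ containing $(T,u)$ are of the form $O_{2n}(T,v)$ with $\|v-u\|<1/(2n)$, and their union is contained in $O_n(T,u)$.

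\emph{$M$ is pseudocompact.} Since $D$ is dense, it suffices to show that every sequence in $D$ has a subsequence convergent in $M$. We can assume that the sequence has the form $(x_n,\theta)$ with a fixed $\theta\in\{-1,1\}$ and $\|x_n\|\to\infty$. Rounding the points $x_n$ to lattice points, we obtain an infinite set, which fails to diverge from some $T\in\cT$. So, after passing to a subsequence, there are $r$ and integers $k_n\to\infty$ with $\|x_n-T(k_n)\|\leq r$. Let $e$ be the direction of $T$ and $t_n=e\cdot(x_n-T(0))$. Then $|t_n-k_n|\leq r$. Hence for large $n$ we have $t_n>0$, and $u_n=x_n-T(t_n)$ belongs to $H_T$ and has norm at most $3r$. Along a further subsequence $u_n$ tends to some $u\in H_T$, and then
$$(x_n,\theta)=h_T(u_n,\theta/t_n)\longrightarrow h_T(u,0).$$
This completes the proof.
\end{proof}

\begin{question}
Does Theorem~\ref{thm:manifold} hold in ZFC for $d=2$?
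\end{question}


\end{document}
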